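\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\iG}{\,{\rm GeV}^{-1}}
\newcommand{\mm}{\,{\rm m}^2}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf A RELATION BETWEEN RANGE AND INTENSITY\\[3mm]
FOR EVERY SPIN-1 FORCE EXCEPT $B-L$}

\vspace{10mm}
{\bf ABSTRACT}
\end{center}

{\small
Fayet showed that a spin-1 force of range $\lambda$ has an intensity $\tilde\alpha\lesssim 1\mm/\lambda^2$ relative to gravity, provided its vector and axial couplings are comparable. Later limits, including those on vector couplings, treat one coupling at a time and can be cancelled. We derive bounds which survive the cancellations, for any number of bosons with arbitrary vector, axial and flavor-changing couplings. They apply to the intensity $\tilde\alpha_H$ of the force between hydrogen atoms, which measures the departure of the charge from $B-L$.

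A sum rule expresses the hydrogen charge in terms of the $Z\to\gamma\,U$ amplitude and of axial and flavor-changing amplitudes. For arbitrary quark couplings and universal lepton couplings it gives $\sum_i\tilde\alpha_{H,i}\,\lambda_i^2<20\mm$. This is within a factor 2.5 of the best constant that these data permit. The constant falls to $1.2\times10^{-2}\mm$ for generation-independent couplings. In Fayet's two-doublet models it falls to about $10^{-3}\mm$, ten times below the kaon limit on a purely baryonic force. A much weaker bound remains for arbitrary lepton couplings, so that $B-L$ is the only exception.
}

\section{\large\bf GENERAL OVERVIEW.}

On which charge can a new spin-1 force act, if it is to appear in a test of the Equivalence Principle? And how strong may it be, once we stop assuming a particular model?

Fayet (2001, building on Fayet, 1980, 1990) gave a first answer. A very light $U$ boson coupled to a non-conserved current is emitted, in its longitudinal state, with an amplitude proportional to $g/m_U$. The static force is proportional to $g^2$ and has the range $1/m_U$. A limit on the emission is therefore a limit on $\tilde\alpha\lambda^2$, and $\psi$ and $\Upsilon$ decays gave him $\tilde\alpha\lambda^2\lesssim1\mm$. These decays test axial couplings, whereas the force between unpolarized bodies comes from vector ones. The two had to be assumed comparable, and purely vectorial currents were left unconstrained.

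Much has been learned since. Stars limit axial couplings to $g/m_U\lesssim10^{-9}\iG$ (see Hook et al., 2026), which under the same assumption gives $\tilde\alpha\lambda^2\lesssim10^{-12}\mm$. Dror, Lasenby and Pospelov (2017a, 2017b) found that vector currents broken by the electroweak anomaly induce $Z\to\gamma\,U$ and $K\to\pi\,U$. They also observed that only $B-L$ and the electric charge escape enhanced emission. With recent kaon data (Guadagnoli et al., 2025; Di Luzio et al., 2026), their result corresponds to $\tilde\alpha\lambda^2\lesssim10^{-2}\mm$ for a purely baryonic force. Dror (2020) treated differences of lepton numbers, and Martin Camalich and Ziegler (2025) have collected the limits on flavor-changing couplings. For axionlike particles, the anomaly is also known to induce an electron coupling, strongly limited by red giants (Craig et al., 2018; Bauer et al., 2022).

These limits refer to a given current, or to one coupling at a time. They do not bound the force in general. The kaon amplitude is a two-loop effect, which disappears if the coupling of the third quark doublet is changed by one part in $10^4$. The induced electron coupling is cancelled by a similarly small axial coupling. Neither change would be noticed in the static force.

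We determine here what remains when all such cancellations are allowed. The idea is to write the charge of the hydrogen atom as a linear combination of amplitudes, each of which is limited separately. The loop amplitudes and experimental limits are taken from the literature. What is new is the set of relations (\ref{sumrule}), (\ref{de}) and (\ref{kaon}), and the resulting bounds on the force, collected in Table~\ref{results}.

\section{\large\bf GENERAL FEATURES OF THE FORCE.}

\subsection{The couplings.}

We consider any number of neutral spin-1 bosons $U_i$, of masses $m_i$ and ranges $\lambda_i=1/m_i>1$~mm. They couple to the Standard Model through the most general dimension-4 operators invariant under $SU(3)\times SU(2)\times U(1)$. Other new particles, apart from possible right-handed neutrinos, are heavy, and operators of higher dimension are neglected.

In particular, any new fermions needed to cancel anomalies get their masses without breaking the electroweak symmetry. The opposite choice is a known way out (Di Luzio et al., 2022), although Higgs data disfavor it (Barducci et al., 2023). We do not cover it. Nor do we consider nonlinear screening of the static field by an ultralight Higgs field (Costa et al., 2026).

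A coupling to the Higgs current is removed by shifting the hypercharge gauge field by a multiple of $U$. This takes care of $Z$--$U$ mass mixing. The kinetic mixing left over gives a coupling to electric charge, which affects neither neutral atoms nor the amplitudes used below. For each boson we are left with
\begin{equation}
{\cal L}=m\,U_\mu\sum_{f=u,d,e,\nu}\left(\bar f_L\gamma^\mu k^f f_L+\bar f_R\gamma^\mu\kappa^f f_R\right).
\end{equation}
The $k^f$ and $\kappa^f$ are Hermitian matrices in the mass basis, with the dimension of an inverse energy. The only restriction on them is $SU(2)$ invariance,
\begin{equation}\label{su2}
k^u=V\,k^d\,V^\dagger ,\qquad k^\nu={\cal U}^\dagger\,k^e\,{\cal U},
\end{equation}
where $V$ and ${\cal U}$ are the quark and lepton mixing matrices. For a fermion with diagonal entries $k$ and $\kappa$ we define the axial coupling $c_f=\kappa-k$. Its vector coupling is then $k+c_f/2$.

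\subsection{The charge of the hydrogen atom.}

Strong and electromagnetic interactions conserve the diagonal vector currents. A neutral body with $N_p$ protons and $N_n$ neutrons thus carries the charge $g_HN_p+g_nN_n$. Here $g_H=m\,h$ is the charge of a hydrogen atom, with
\begin{equation}\label{h}
h=2\,k^u_{11}+k^d_{11}+k^e_{11}+c_u+\tfrac12\,(c_d+c_e).
\end{equation}
For a charge $xB+yL$, $\,g_H$ is proportional to $x+y$. The force acts on ordinary matter as $B-L$ exactly when $h=0$.

\subsection{What should a general relation say?}

Let $u$ be the atomic mass unit, and $\tilde\alpha_H=g_H^2/(4\pi G_Nu^2)$. We define $\tilde\alpha_n$ in the same way from $g_n$. For any quantity $X$ attached to each boson, put $\|X\|^2=\sum_i|X_i|^2$. Then
\begin{equation}\label{range}
\sum_i\tilde\alpha_{H,i}\,\lambda_i^2=\frac{\|h\|^2}{4\pi G_Nu^2}
=0.53\mm\ \left(\frac{\|h\|}{10^{-3}\iG}\right)^2 .
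\end{equation}

According to the equivalence theorem (Fayet, 1980), emission amplitudes at energies $E\gg m$ follow from the replacement $m\,U_\mu\to\partial_\mu a$, where $a$ is a massless spin-0 field. They are linear in $k$ and $\kappa$. The rates for different bosons add, so a search for missing energy limits the norm $\|X\|$ of an amplitude. If we can write $h$ as a linear combination of such amplitudes, the triangle inequality will bound (\ref{range}), whatever the signs and the number of bosons.

\section{\large\bf SUM RULES FOR THE HYDROGEN CHARGE.}

\subsection{The decay $Z\to\gamma\,U$ measures a trace.}

Electroweak gauge invariance fixes the anomaly to its covariant form (Dror et al., 2017b). A chiral fermion of charge $Q$ and weak isospin $T_3$ contributes $\pm\,{\cal F}_{\mu\nu}\tilde{\cal F}^{\mu\nu}/16\pi^2$ to the divergence of its current, with opposite signs for the two chiralities. The relevant part of its field strength is
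\[
{\cal F}=e\,Q\,F+\frac{e}{s_Wc_W}\,(T_3-Qs_W^2)\,Z .
\]
The cross term gives, up to an overall sign, the vertex $(\alpha/2\pi s_Wc_W)\,{\cal A}\;a\,F_{\mu\nu}\tilde Z^{\mu\nu}$, and hence
\begin{equation}\label{width}
\Gamma(Z\to\gamma\,U)=\frac{\alpha(0)\,\alpha(m_Z)\,m_Z^3}{96\pi^3s_W^2c_W^2}\,|{\cal A}|^2 ,
\qquad B(Z\to\gamma\,U)=0.033\ {\rm GeV}^2\,|{\cal A}|^2 .
\end{equation}

A massless Dirac fermion with $n_f$ colors contributes to ${\cal A}$ the amount
\[
n_fQ\left[(T_3-Qs_W^2)\,k+Qs_W^2\,\kappa\right]
=n_fQ\left[T_3\,(k+\tfrac12c_f)-\tfrac12\,(T_3-2Qs_W^2)\,c_f\right],
\]
where $T_3$ now refers to its left-handed part. A fermion mass leaves the vector term unchanged. It multiplies the axial term by $1-P_f$, where $P_f=\tau\arcsin^2(\tau^{-1/2})$ and $\tau=4m_f^2/m_Z^2$ (Bauer et al., 2017; Dror et al., 2017b). We sum over the charged fermions, using $\Tr k^u=\Tr k^d$, and find
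\begin{equation}\label{A}
{\cal A}=\tfrac12\Tr\,(3k^d+k^e)+\sum_f w_f\,c_f ,\qquad
w_f=n_fQ\left[Qs_W^2+\tfrac12(T_3-2Qs_W^2)P_f\right].
\end{equation}
Numerically $w_t=0.505$, $|w_c|<0.32$ and $|w_b|<0.10$. All the other weights are below $0.32$ in modulus.

Eliminating the trace between (\ref{h}) and (\ref{A}) gives the sum rule
\begin{equation}\label{sumrule}
\boxed{\ h=\tfrac23\,{\cal A}-\tfrac23\sum_fw_f\,c_f+c_u+\tfrac12\,(c_d+c_e)+\Delta_q+\Delta_\ell\ }
\end{equation}
with
\begin{equation}
\Delta_q=2k^u_{11}+k^d_{11}-\Tr k^d ,\qquad \Delta_\ell=k^e_{11}-\tfrac13\Tr k^e .
\end{equation}
The last two terms measure how much the first generation differs from the average. We now express them through decay amplitudes as well.

\subsection{Quarks cannot hide a non-universal charge.}

A non-universal left-handed coupling cannot be diagonal for both up and down quarks. This is familiar from meson mixing (Blum et al., 2009). The difficulty here is that a third-generation charge shows up only weakly in $c\to u$ transitions, where a tiny difference between the first two generations might cancel it. $CP$ violation prevents this.

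Put $\delta_j=k^d_{jj}-k^d_{11}$ for $j=2,3$, and $v_s=V_{us}V_{cs}^*$, $\,v_b=V_{ub}V_{cb}^*$. By unitarity of $V$, the $(1,1)$ and $(1,2)$ entries of (\ref{su2}) give
\begin{align}
\Delta_q&=-(1-2|V_{us}|^2)\,\delta_2-(1-2|V_{ub}|^2)\,\delta_3
+4\,{\rm Re}\sum_{j<l}V_{uj}V_{ul}^*\,k^d_{jl}\,,\label{Dq}\\
v_s\,\delta_2+v_b\,\delta_3&=z\equiv k^u_{12}-\sum_{j\neq l}V_{uj}V_{cl}^*\,k^d_{jl}\,.\label{z}
\end{align}
The quantity $z$ contains only flavor-changing amplitudes. Since $\delta_2$ and $\delta_3$ are real, the complex equation (\ref{z}) determines both:
\begin{equation}
\delta_3=\frac{{\rm Im}\,(z\,v_s^*)}{{\rm Im}\,(v_bv_s^*)}\ ,\qquad
\delta_2=-\,\frac{{\rm Im}\,(z\,v_b^*)}{{\rm Im}\,(v_bv_s^*)}\ .
\end{equation}
The denominator is, up to its sign, the Jarlskog invariant $J=3.1\times10^{-5}$. With $|v_s|=0.219$ and $|v_b|=1.6\times10^{-4}$ (Navas et al., 2024), we have $(|v_s|+|v_b|)/J<7.1\times10^3$. Inserting the other elements of $V$, we obtain
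\begin{equation}\label{Dqbound}
\|\Delta_q\|\le 7.1\times10^3\left(\|k^u_{12}\|+\|k^d_{12}\|+0.042\,\|k^d_{13}\|+0.013\,\|k^d_{23}\|\right).
\end{equation}
The last sum in (\ref{Dq}) is too small to affect the quoted digits.

Could the large factor in (\ref{Dqbound}) amplify radiative corrections? We understand the flavor-changing couplings as the physical, low-energy ones. The largest correction to (\ref{su2}) comes from top loops at the weak scale. Its non-universal part changes only the third row and column of $Vk^dV^\dagger$ (Bauer et al., 2021), so that (\ref{Dq}) and (\ref{z}) hold as written. It shifts the trace in (\ref{A}) by about $10^{-2}c_t$ and $10^{-4}h$, and these shifts are not amplified.

Other corrections to the $c\to u$ amplitude carry a factor $y_b^2v_b/16\pi^2$ or $y_s^2v_s/16\pi^2$, or a long-distance weak factor of order $G_Ff_Df_\pi v_s$. All are at most of order $10^{-7}$, and stay negligible after multiplication by $7\times10^3$. Large components along $B-L$ or $L_\alpha-L_\beta$ do no harm either, since these currents are conserved to all orders, up to neutrino masses.

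\subsection{Leptons can, up to neutrino masses.}

Muon and tau decays limit the off-diagonal entries of $k^e$ to less than $10^{-6}\iG$ (Martin Camalich and Ziegler, 2025), which is negligible in this subsection. Call the diagonal entries $k_\alpha$, and put $p_\alpha=|{\cal U}_{\alpha3}|^2$ and $\bar k=\sum_\alpha p_\alpha k_\alpha$. Then (\ref{su2}) gives
\[
|k^\nu_{31}|^2+|k^\nu_{32}|^2=\sum_\alpha p_\alpha\,(k_\alpha-\bar k)^2 .
\]
Also $\Delta_\ell=\sum_\alpha b_\alpha(k_\alpha-\bar k)$, with $b=(\tfrac23,-\tfrac13,-\tfrac13)$. Since $p_e=0.022$ and $p_\mu,p_\tau>0.4$, we have $\sum_\alpha b_\alpha^2/p_\alpha<21$. The Cauchy--Schwarz inequality yields
\begin{equation}\label{Dl}
\|\Delta_\ell\|\le4.6\left(\|k^\nu_{31}\|^2+\|k^\nu_{32}\|^2\right)^{1/2}.
\end{equation}

These two couplings make neutrinos decay, as used by Dror (2020). For a Dirac neutrino of mass $m_\nu$ and a squared-mass gap $\Delta m^2$,
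\begin{equation}\label{nudecay}
\Gamma=\frac{(\Delta m^2)^3}{32\pi\,m_\nu^3}\left(\|k^\nu_{3j}\|^2+\|\kappa^\nu_{3j}\|^2\right).
\end{equation}
The Majorana case is obtained by setting $|\kappa^\nu_{3j}|=|k^\nu_{3j}|$. Right-handed couplings can only increase the rate.

\subsection{Two sharper relations for generation-independent couplings.}\label{univ}

Suppose now that all the coupling matrices are multiples of the identity at a scale $\Lambda$, below which only the Standard Model and the $U_i$ remain. Define the anomaly coefficients
\[
A_3=\tfrac12\sum_{\rm quarks}c_q\,,\qquad A_2=-\tfrac12\Tr\,(3k^d+k^e)\,,\qquad A_1=-A_2+\sum_fn_fQ^2c_f\,.
\]
The axial coupling of a light fermion, with left- and right-handed hypercharges $Y_L$ and $Y_R$, evolves as (Bauer et al., 2021; Chala et al., 2021)
\begin{equation}\label{rg}
\frac{dc_f}{d\ln\mu}=\frac{3\,T_3\,y_t^2}{4\pi^2}\,c_t
+\frac{3}{4\pi^2}\left[\tfrac83\,\alpha_s^2A_3+\tfrac34\,\alpha_2^2A_2+(Y_L^2+Y_R^2)\,\alpha_1^2A_1\right].
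\end{equation}
Here $\alpha_1=\alpha/c_W^2$, $\alpha_2=\alpha/s_W^2$, and the $\alpha_s$ term is absent for leptons.

Stars require $c_u$, $c_d$ and $c_e$ to be at most $2\times10^{-9}\iG$ at low energy (section~\ref{numbers}). We may integrate (\ref{rg}) upwards from these values, with $c_t=c_u$ at $\Lambda$. All axial couplings then remain of order $10^{-9}\iG+3\times10^{-4}|h|$. Up to such terms,
\begin{equation}\label{A12}
A_1=-A_2=\tfrac32\,h .
\end{equation}

\medskip
\noindent{\it Two Higgs doublets.} In the models of Fayet (2001), one doublet gives mass to both the down quarks and the charged leptons. Thus $c_d=c_e$ at $\Lambda$, for any admixture of the axial generator and any ratio of vacuum expectation values. The same holds with a single doublet and arbitrary $Z$--$U$ mixing.

The free parameters can cancel $c_d$ or $c_e$ at low energy, but not both. Indeed the top and $SU(2)$ terms of (\ref{rg}) are the same for $d$ and $e$, while $Y_L^2+Y_R^2$ equals $5/36$ for $d$ and $5/4$ for $e$. At leading logarithmic order, (\ref{rg}) and (\ref{A12}) give
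\begin{equation}\label{de}
\boxed{\ (c_d-c_e)(m_Z)=\frac{5\,\alpha_1^2}{8\pi^2}\ h\ \ln\frac{\Lambda^2}{m_Z^2}
=6.5\times10^{-6}\ h\ \ln\frac{\Lambda^2}{m_Z^2}\ }
\end{equation}
We have dropped the term in $A_3$. Its part proportional to $h$ comes from the quark couplings generated by $A_2$. It has the same sign as (\ref{de}) and would strengthen the bound by about 10\%. Its other part, including the running down to 2~GeV, changes the limit on $c_d$ by less than 10\%.

\medskip
\noindent{\it Any Higgs sector.} If $c_d$ and $c_e$ are unrelated, all three low-energy axial couplings can be cancelled. We then turn to $K\to\pi\,U$. For $\Lambda=4\pi$~TeV, running and weak-scale matching give (Bauer et al., 2022)
\begin{align}
c_u(m_t)&=c_u(\Lambda)-0.116\,c_t(\Lambda)-10^{-3}\,(6.35A_3+0.19A_2+0.02A_1),\label{cu}\\
k^d_{12}&=V_{td}^*V_{ts}\left[\,0.019\,c_t(\Lambda)-10^{-5}\,(6.1A_3+2.8A_2+0.02A_1)\right].\label{kds}
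\end{align}
The $A_2$ term of (\ref{kds}) is essentially the amplitude of Izaguirre et al.\ (2017) and Dror et al.\ (2017a). A small $c_t$ would cancel it. But $c_t(\Lambda)=c_u(\Lambda)$, and (\ref{cu}) fixes this value in terms of $c_u(m_t)$. Eliminating it, and using (\ref{A12}), we get
\begin{equation}\label{kaon}
\boxed{\ k^d_{12}=V_{td}^*V_{ts}\left[\,3.6\times10^{-5}\,h+0.02\,c_u(m_t)\right]\ }
\end{equation}
The adjustment needed to satisfy the stars lowers the coefficient of $h$ only from $4.2\times10^{-5}$ to $3.6\times10^{-5}$. The two cancellations cannot be achieved together.

\section{\large\bf IMPLICATIONS OF EXPERIMENTS AND STELLAR LIMITS.}

\subsection{The bounds.}\label{numbers}

We take published limits at face value and add them linearly, without a statistical fit. The stellar limits assume that the bosons escape freely. We assume this too; for nucleon couplings the opposite regime has been excluded separately (Lella et al., 2024).

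\begin{table}[h]
\centering\small
\begin{tabular}{lll}
\hline
amplitude & limit (GeV$^{-1}$) & origin\\
\hline
${\cal A}$ & $5.8\times10^{-3}$ & $B(Z\to\gamma+{\rm invisible})<1.1\times10^{-6}$ (L3, 1997)\\
$c_t$ & $2\times10^{-3}$ & $t\bar t+{}$missing energy (Esser et al., 2023)\\
$c_c,\ c_b$ & $10^{-3}$ & $\psi,\Upsilon\to\gamma+{\rm invisible}$ (BESIII, 2020; BaBar, 2011)\\
$c_u,\ c_d,\ c_s$ & $10^{-8}$ & SN\,1987A (Carenza et al., 2019; Cavan-Piton et al., 2024)\\
$c_e$ & $3.1\times10^{-10}$ & red giants (Capozzi and Raffelt, 2020)\\
$k^u_{12}$ & $9.8\times10^{-8}$ & $\Lambda_c\to p+{\rm invisible}$\\
$k^d_{12}$ & $3.6\times10^{-8}$ & $K\to\pi+{\rm invisible}$, $\ \Sigma\to p+{\rm invisible}$\\
$k^d_{13},\ k^d_{23}$ & $3.0\times10^{-8},\ 1.0\times10^{-8}$ & $B\to\pi,\rho,K,K^*+{\rm invisible}$\\
\hline
\end{tabular}
\caption{Limits on the norms of the amplitudes.}\label{inputs}
\end{table}

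Table~\ref{inputs} lists the inputs. In our normalization, Fayet's quarkonium branching ratios are at least $1.5\,c_c^2$ and $6\,c_b^2$ (in GeV units). They are to be compared with the limits $7\times10^{-7}$ and $4.5\times10^{-6}$.

The last three lines come from Table~1 of Martin Camalich and Ziegler (2025), which limits the vector and axial parts of each transition. A left-handed coupling is the difference of these two parts. We have therefore added the two limits, in quadrature for $\Lambda_c$ decay, where a single rate bounds both. Right-handed couplings are left arbitrary.

\medskip
\noindent{\it Arbitrary quark couplings, universal lepton couplings.} Here $\Delta_\ell=0$ and $c_\mu=c_\tau=c_e$. Equation (\ref{Dqbound}) gives $\|\Delta_q\|<1.0\times10^{-3}\iG$. The contributions to (\ref{sumrule}) of ${\cal A}$, of $c_t$, of $c_c$ and $c_b$, and of $\Delta_q$ add up to
\begin{equation}\label{III}
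\|h\|<(3.87+0.67+0.28+1.0)\times10^{-3}\iG<6\times10^{-3}\iG .
\end{equation}
The light fermions contribute negligibly. Higher orders correct this result by a few per cent.

\medskip
\noindent{\it Generation-independent couplings.} Now $c_s=c_d$. With the spin fractions $\Delta u=0.847$, $\Delta d=-0.407$ and $\Delta s=-0.035$ (Aoki et al., 2020), the nucleon couplings are
\[
c_p=0.847\,c_u-0.442\,c_d\,,\qquad c_n=-0.407\,c_u+0.812\,c_d\,.
\]
Hence $c_d=0.80\,c_p+1.67\,c_n$ and $c_u=1.60\,c_p+0.87\,c_n$. The limit of Carenza et al.\ (2019), summed over the bosons, reads
\[
m_N^2\sum_i\left(c_n^2+0.61\,c_p^2+0.53\,c_nc_p\right)_i<8.26\times10^{-19}.
\]
Maximizing over this ellipsoid gives $\|c_d\|<1.7\times10^{-9}\iG$ and $\|c_u\|<2.0\times10^{-9}\iG$.

No appreciable right-handed $s\to d$ coupling is generated in this case. The limit $B(K^+\to\pi^++{\rm invisible})<2.8\times10^{-11}$ (Guadagnoli et al., 2025) then means $\|k^d_{12}\|<1.8\times10^{-12}\iG$. With $|V_{td}V_{ts}|=3.5\times10^{-4}$, relation (\ref{kaon}) gives
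\begin{equation}\label{II}
\|h\|<1.5\times10^{-4}\iG .
\end{equation}

If moreover $c_d=c_e$ at $\Lambda$, we use (\ref{de}) and $\|c_d-c_e\|<2.0\times10^{-9}\iG$, and obtain
\begin{equation}\label{I}
\|h\|\lesssim\frac{3.1\times10^{-4}\iG}{\ln(\Lambda^2/m_Z^2)}\ .
\end{equation}
The logarithm is $9.9$ for $\Lambda=4\pi$~TeV. In Table~\ref{results} we replace it by $7$, to leave room for the non-logarithmic threshold terms, which depend on the model.

\medskip
\noindent{\it Arbitrary couplings.} The cosmic microwave background requires a lifetime above $6\times10^5$~s for a neutrino with $m_\nu\le0.1$~eV decaying across the gap $\Delta m^2=2.4\times10^{-3}\,{\rm eV}^2$ (Chen et al., 2022). For such masses, (\ref{nudecay}) gives $\|k^\nu_{3j}\|<90\iG$, and (\ref{Dl}) gives $\|\Delta_\ell\|<590\iG$. The other terms of (\ref{sumrule}) add less than $4\iG$, under the very mild condition $\|c_\mu\|,\|c_\tau\|<10\iG$.

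\medskip
In each case, (\ref{range}) turns the bound on $\|h\|$ into
\begin{equation}\label{main}
\boxed{\ \sum_i\tilde\alpha_{H,i}\,\lambda_i^2<C\ }
\end{equation}
with the constants of Table~\ref{results}. In classes I to III one may add any multiples of $L_\alpha-L_\beta$ to the currents. The bounds then apply to $h-\Delta_\ell$.

\begin{table}[h]
\centering\small
\begin{tabular}{clll}
\hline
class & couplings & $\|h\|$ (GeV$^{-1}$) & $C$ (m$^2$)\\
\hline
I & generation-independent, $c_d=c_e$ (Fayet's models) & $4.4\times10^{-5}$ & $10^{-3}$\\
II & generation-independent, any Higgs sector & $1.5\times10^{-4}$ & $1.2\times10^{-2}$\\
III & arbitrary for quarks, universal for leptons & $6\times10^{-3}$ & $20$\\
IV & arbitrary & $6\times10^{2}$ & $2\times10^{11}$\\
\hline
\end{tabular}
\caption{Upper bounds valid in the presence of cancellations. Classes I and II are evaluated for $\Lambda=4\pi$~TeV, and class I at leading logarithmic order.}\label{results}
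\end{table}

\subsection{Could one do better with the same data?}

In class III, choose the low-energy couplings to be those of baryon number, with no axial or flavor-changing part. This requires corrections of relative size $10^{-3}$ or less at the high scale, to compensate (\ref{rg}) and (\ref{kds}). Every limit of Table~\ref{inputs} is then satisfied, as well as the kaon limit, as long as ${\cal A}=\frac32h$ is allowed. So $h=3.9\times10^{-3}\iG$ is possible, and no constant below $8\mm$ can be deduced from these data. In class II, choosing $c_u=c_d=c_e=0$ at low energy saturates (\ref{II}) to within a few per cent.

Finally, for $B-L$ with Dirac neutrinos all the amplitudes vanish while $g_n$ is arbitrary. This exception cannot be removed by any argument based on longitudinal emission.

\subsection{Consequences for tests of the Equivalence Principle.}

The bound (\ref{main}) can be used without knowing the ranges. The function $x^2(1+x)e^{-x}$ has its maximum, below $1.82$, at $x=1+\sqrt3$. The new force between two hydrogen atoms at a distance $r$, divided by their gravitational attraction, thus obeys
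\begin{equation}
\sum_i\tilde\alpha_{H,i}\left(1+\frac r{\lambda_i}\right)e^{-r/\lambda_i}<\frac{1.82\ C}{r^2}
\end{equation}
for any spectrum of bosons.

It also makes the MICROSCOPE limit independent of the charge. Let $\phi_i\le1$ be the factor by which the finite range reduces the force exerted by the Earth. Form the vectors ${\bf n}$ and ${\bf p}$ with components $g_{n,i}$ and $g_{H,i}$, each multiplied by $(\phi_i/4\pi G_Nu^2)^{1/2}$. With the compositions of the test masses and of the Earth (Fayet, 2018), the E\"otv\"os parameter is
\begin{equation}\label{eta}
\eta=(0.0563\,{\bf n}-0.0570\,{\bf p})\cdot(0.514\,{\bf n}+0.487\,{\bf p}).
\end{equation}
This vanishes in two directions, so the experiment alone does not limit the intensity. However, (\ref{eta}) implies
\[
\eta\ge0.0289\,(|{\bf n}|-1.02\,|{\bf p}|)^2\qquad\hbox{whenever}\quad|{\bf n}|\ge1.02\,|{\bf p}| .
\]
In all cases, therefore, $|{\bf n}|\le1.02\,|{\bf p}|+(|\eta|/0.0289)^{1/2}$.

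For ranges $\lambda_i\ge10^8$~m we have $\phi_i>0.997$, and (\ref{main}) gives $|{\bf p}|^2<2\times10^{-15}$ throughout class III. The measurement gives $|\eta|<7\times10^{-15}$ at $2\sigma$ (Touboul et al., 2022). If no spin-0 force interferes, we conclude that
\begin{equation}
\sum_i\tilde\alpha_{n,i}<3\times10^{-13},\qquad\sum_i\tilde\alpha_{H,i}<2\times10^{-15},
\end{equation}
whatever the charges of the quarks and the number of bosons.

\section{\large\bf CONCLUSIONS.}

The relation between range and intensity does not require comparable vector and axial couplings, nor a particular Higgs sector or flavor structure. It holds for the part of any spin-1 force which is not $B-L$, and it survives cancellations between couplings. In Fayet's own models, including the purely vectorial ones that he left open, its constant is about a thousand times smaller than his, and ten times smaller than the kaon limit.

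We stress what has not been improved. In a specific model without cancellations, for instance one with comparable vector and axial couplings, the known stellar limits are stronger than Table~\ref{results}. The bound of class IV is weak. For given non-universal lepton currents, neutrino oscillations do much better at ranges of practical interest (Cardenas and Bustamante, 2026). And a pure $B-L$ force remains limited only by searches for the force itself.

For universal lepton couplings, a long-range spin-1 violation of the Equivalence Principle near the present sensitivity must therefore follow the neutron content of the test masses. This pattern, which Fayet derived from grand unification, now follows from the data.

\vskip 8mm
\noindent{\large\bf REFERENCES}

\small\parindent 0pt\parskip 2pt

Aoki, S., et al., {\em Eur. Phys. J.} C {\bf 80}, 113, 2020.

BaBar Coll., {\em Phys. Rev. Lett.} {\bf 107}, 021804, 2011.

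Barducci, D., L. Di Luzio, M. Nardecchia, and C. Toni, {\em JHEP} {\bf 12}, 154, 2023.

Bauer, M., M. Neubert, and A. Thamm, {\em JHEP} {\bf 12}, 044, 2017.

Bauer, M., M. Neubert, S. Renner, M. Schnubel, and A. Thamm, {\em JHEP} {\bf 04}, 063, 2021 [arXiv:2012.12272]; {\em JHEP} {\bf 09}, 056, 2022 [arXiv:2110.10698].

BESIII Coll., {\em Phys. Rev.} D {\bf 101}, 112005, 2020.

Blum, K., Y. Grossman, Y. Nir, and G. Perez, {\em Phys. Rev. Lett.} {\bf 102}, 211802, 2009.

Capozzi, F., and G. Raffelt, {\em Phys. Rev.} D {\bf 102}, 083007, 2020.

Cardenas, D.F., and M. Bustamante, arXiv:2611.14642, 2026.

Carenza, P., et al., {\em JCAP} {\bf 10}, 016, 2019 [erratum {\bf 05}, E01, 2020].

Cavan-Piton, M., et al., arXiv:2401.10979, 2024.

Chala, M., G. Guedes, M. Ramos, and J. Santiago, {\em Eur. Phys. J.} C {\bf 81}, 181, 2021.

Chen, J.Z., I.M. Oldengott, G. Pierobon, and Y.Y.Y. Wong, arXiv:2203.09075, 2022.

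Costa, M., A. Shkerin, and A. Thomlinson, arXiv:2611.34838, 2026.

Craig, N., A. Hook, and S. Kasko, {\em JHEP} {\bf 09}, 028, 2018.

Di Luzio, L., M. Nardecchia, and C. Toni, {\em Phys. Rev.} D {\bf 105}, 115042, 2022.

Di Luzio, L., M. Nardecchia, S. Scacco, and C. Toni, arXiv:2603.04394, 2026.

Dror, J.A., {\em Phys. Rev.} D {\bf 101}, 095013, 2020.

Dror, J.A., R. Lasenby, and M. Pospelov, {\em Phys. Rev. Lett.} {\bf 119}, 141803, 2017a; {\em Phys. Rev.} D {\bf 96}, 075036, 2017b.

Esser, F., M. Madigan, V. Sanz, and M. Ubiali, arXiv:2303.17634, 2023.

Fayet, P., {\em Phys. Lett.} B {\bf 95}, 285, 1980; {\em Nucl. Phys.} B {\bf 347}, 743, 1990.

Fayet, P., Equivalence Principle tests and new long-range forces, LPTENS--01/25, 2001.

Fayet, P., {\em Phys. Rev.} D {\bf 97}, 055039, 2018.

Guadagnoli, D., et al., arXiv:2503.05865, 2025.

Hook, A., J. Huang, and K. Zhou, arXiv:2609.10671, 2026.

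Izaguirre, E., T. Lin, and B. Shuve, {\em Phys. Rev. Lett.} {\bf 118}, 111802, 2017.

L3 Coll., {\em Phys. Lett.} B {\bf 412}, 201, 1997.

Lella, A., et al., {\em Phys. Rev.} D {\bf 109}, 023001, 2024.

Martin Camalich, J., and R. Ziegler, {\em Ann. Rev. Nucl. Part. Sci.} {\bf 75}, 2025 [arXiv:2503.17323].

Navas, S., et al. (Particle Data Group), {\em Phys. Rev.} D {\bf 110}, 030001, 2024.

Touboul, P., et al., {\em Phys. Rev. Lett.} {\bf 129}, 121102, 2022.

\end{document}
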